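\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}_{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
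\newcommand{\CExt}{\mathcal{E}xt}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\MX}{\overline{M}_{X}}
\newcommand{\bp}{\mathbf{p}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Gieseker and Bridgeland moduli spaces on a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic threefold and $v$ a numerical class of positive rank in its Kuznetsov component. We prove that the Gieseker moduli space $\MX(v)$ is always non-empty, and we determine all $v$ for which the Gieseker semistable sheaves are exactly the Bridgeland semistable objects of the Kuznetsov component. For primitive $v$, we also determine when the two moduli spaces are isomorphic as abstract schemes. It follows that every Bridgeland moduli space in the Kuznetsov component, for a Serre-invariant stability condition, is a Gieseker moduli space on $X$.
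\end{abstract}


\maketitle

\section{Introduction}

Moduli spaces of sheaves on a threefold tend to be singular and reducible, and in high rank even their non-emptiness is rarely known. Moduli spaces of Bridgeland semistable objects in the Kuznetsov component of a cubic threefold behave much better. In this paper, we determine when the two kinds of moduli spaces are the same.

Let $X\subset\PB^{4}$ be a smooth complex cubic threefold with hyperplane class $H$. Its {\it Kuznetsov component} is defined by $\DC(X)=\langle\Ku(X),\CO_{X},\CO_{X}(H)\rangle$. Let $S$ be the Serre functor of $\Ku(X)$ and $I_{\ell}$ the ideal sheaf of a line. By \cite{BMMS12}, the numerical Grothendieck group $\mathcal{N}(\Ku(X))$ consists of the classes
$$
v_{a,b}:=a[I_{\ell}]+b[S(I_{\ell})]=\Big(a+2b,\,-bH,\,-\frac{2a+b}{6}H^{2},\,\frac{b}{6}H^{3}\Big),\qquad a,b\in\ZN.
$$
Fix a Serre-invariant stability condition $\sigma$ on $\Ku(X)$. For $v=v_{a,b}$, let $M_{\sigma}(v)$ be the moduli space of $\sigma$-semistable objects of class $v$, and $\MX(v)$ the moduli space of $H$-Gieseker semistable sheaves with Chern character $v$. Li--Lin--Pertusi--Zhao proved that $M_{\sigma}(v)$ is non-empty and irreducible for all $v\neq0$. If $v$ is primitive, it is smooth and projective of dimension $a^{2}+ab+b^{2}+1$; see \cite[Theorem 1.2]{PY22} and \cite[\S\S 1.1--1.2]{LLPZ24}.

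The isomorphism $\MX(v_{a,b})\cong M_{\sigma}(v_{a,b})$ has been established for a few classes of rank at most $4$. The cases $(a,b)=(1,0)$ and $(0,1)$ are due to Pertusi--Yang \cite{PY22} and Feyzbakhsh--Pertusi \cite{FP23}. The case $(2,0)$ is due to Lahoz--Macr\`{\i}--Stellari \cite{LMS15} (see also \cite{Qin21}), and the case $(1,1)$ to Bayer--Beentjes--Feyzbakhsh--Hein--Martinelli--Rezaee--Schmidt \cite{BBF+}. Our starting point is the theorem of Ma--Yang \cite[Theorem 1.1]{MY24}, which is the case $(2,1)$. Our first main result settles the comparison for all classes of positive rank, primitive or not.

\begin{thm}\label{main1}
Let $v=v_{a,b}$ with $a+2b>0$. Then $\MX(v)$ is non-empty, and the following statements are equivalent.
\begin{enumerate}
\item[(1)] Up to even shifts, the $\sigma$-semistable objects of class $v$ in $\Ku(X)$ are exactly the Gieseker semistable sheaves with Chern character $v$.
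\item[(2)] Every Gieseker semistable sheaf with Chern character $v$ lies in $\Ku(X)$.
\item[(3)] One of the following conditions holds:
\begin{enumerate}
\item[(A)] $-\frac{b}{2}<a\leq b$;
\item[(B)] $d:=a-b\geq1$ and $b\geq\frac{d(d+4)}{6}+\varepsilon$, where $\varepsilon=1$ if $3\mid d$ and $\varepsilon=0$ otherwise;
\item[(C)] $(a,b)=(1,0)$ or $(2,0)$.
\end{enumerate}
\end{enumerate}
When they hold, $\MX(v)\cong M_{\sigma}(v)$. In particular, $\MX(v)$ is then irreducible, and it is smooth of dimension $a^{2}+ab+b^{2}+1$ if $a$ and $b$ are coprime.
\end{thm}

Condition (A) says that the slope of $v$ lies in $(-\frac23,-\frac13]$. For $d=1,2,\dots,8$, condition (B) reads $b\geq1,2,5,6,8,11,13,16$ respectively, and the class of \cite{MY24} is its first case $d=b=1$. The classes $v_{3,1}$ and $v_{4,1}$, for which stable bundles were constructed in \cite[Proposition 3.2]{MY24}, satisfy none of the three conditions.

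Two different moduli problems can still have isomorphic moduli spaces. Our second main result says that, among primitive classes, this happens only once.

\begin{thm}\label{main2}
Let $v=v_{a,b}$ be primitive with $a+2b>0$. The schemes $\MX(v)$ and $M_{\sigma}(v)$ are isomorphic if and only if $v$ satisfies {\rm(A)}, {\rm(B)} or {\rm(C)}, or $v=v_{-1,1}=\ch(I_{\ell}(-H))$.
\end{thm}

For non-primitive classes outside (A)--(C), we only prove that the two moduli problems differ. The sector (A) is a fundamental domain for the Serre functor, and this leads to the following.

\begin{cor}\label{maincor}
For every $0\neq w\in\mathcal{N}(\Ku(X))$, there is a class $v$ satisfying {\rm(A)} such that $M_{\sigma}(w)\cong\MX(v)$. If $-\frac b2<a<b$, then all Gieseker semistable sheaves with Chern character $v_{a,b}$ are locally free.
\end{cor}

For example, $\MX(v_{1,2})$ is a smooth irreducible projective variety of dimension $8$ whose points are stable vector bundles of rank $5$. This answers the existence question in \cite[Remark 4.5]{MY24}.

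Since the rank is unbounded, we cannot list the walls in tilt stability class by class as in \cite{BBF+,MY24}. We use three inequalities that hold in all ranks: a Bogomolov inequality (Proposition \ref{bogomolov}), a bound on the growth of $H^{1}$ (Proposition \ref{h1-bound}), and a Castelnuovo bound (Proposition \ref{castelnuovo}). The first one gives (A). The threshold in (B) comes from comparing the other two, and its sharpness from curves of maximal genus on a cubic surface.

The paper proceeds as follows. Section \ref{prelim} fixes notation and recalls tilt stability. Section \ref{nonempty} constructs stable sheaves of every slope. Section \ref{bounds} proves the three inequalities. Theorem \ref{main1} and Corollary \ref{maincor} are proved in Section \ref{proof1}, and Theorem \ref{main2} in Section \ref{proof2}.

\section{Preliminaries}\label{prelim}

\subsection{Numerical invariants}

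We write $E(k)$ for $E(kH)$. We identify $\ch_{i}(E)$, and the components of $\ch^{\beta}(E)=e^{-\beta H}\ch(E)$, with their coefficients with respect to $H^{i}$. Set $r=\ch_{0}$, $c=\ch_{1}$, $\mu=c/r$ and $\Delta=c^{2}-2r\,\ch_{2}$. The {\it slopes} of a sheaf are those of its Harder--Narasimhan factors for $\mu$, where torsion has slope $+\infty$. A $\mu$-semistable sheaf is understood to be torsion-free. We will constantly use the additive integers
$$
d(E):=r(E)+3c(E),\qquad h(E):=\chi(E)-\chi(E(-1)).
$$
The Hirzebruch--Riemann--Roch theorem gives
\begin{equation}\label{RR}
\begin{aligned}
\chi&=3\ch_{3}^{-1}+\tfrac12\ch_{1}^{-1}, & h&=r+\tfrac32c+3\ch_{2},\\
3\ch_{1}^{-1}&=d+2r, & 3\ch_{2}^{-1}&=h+\tfrac12d.
\end{aligned}
\end{equation}
A numerical class is determined by $(r,c,h,\chi)$, and it lies in $\mathcal{N}(\Ku(X))$ if and only if $h=\chi=0$. Every pair $(r,c)\in\ZN^{2}$ comes from a unique $v_{a,b}$. We have $d(v_{a,b})=a-b$ and
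\begin{equation}\label{euler}
\chi(v_{a,b},v_{a',b'})=-(aa'+ab'+bb').
\end{equation}
If $A$ and $B$ are torsion-free sheaves with slopes in $[-1,0]$, then $\Ext^{3}(B,A)=0$ by Serre duality, and so $\ext^{1}(B,A)\geq-\chi(B,A)$.

For a reflexive sheaf $E$, set $E^{D}:=E^{*}(-1)$. Then $\mu(E^{D})=-1-\mu(E)$ and $h(E^{D})=h(E)$, and Serre duality gives
\begin{equation}\label{dual}
\chi(E^{D})=-\chi(E(-1))+\mathrm{length}\,\CExt^{1}(E,\CO_{X}).
\end{equation}

\subsection{Tilt stability}

For $\beta\in\RN$, let $\Coh^{\beta}(X)$ be the heart of complexes $E$ in degrees $-1,0$ such that $\CH^{-1}(E)$ has slopes $\leq\beta$ and $\CH^{0}(E)$ has slopes $>\beta$. For $\alpha>0$, the tilt slope on this heart is
$$
\nu_{\alpha,\beta}=\frac{\ch_{2}^{\beta}-\frac{\alpha^{2}}{2}r}{\ch_{1}^{\beta}},
$$
with value $+\infty$ if $\ch_{1}^{\beta}=0$. An object $E\in\Coh^{\beta}(X)$ is {\it (semi)stable at $(\alpha,\beta)$} if $\nu_{\alpha,\beta}(A)<(\leq)\,\nu_{\alpha,\beta}(E/A)$ for all proper non-zero subobjects $A$. A $\mu$-semistable sheaf is {\it $2$-Gieseker semistable} if no subsheaf of the same slope has larger $\ch_{2}/r$.

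We use the following facts. For (T1)--(T4), see \cite{BMT14,BMS16}, \cite[Proposition 4.8]{BBF+} and \cite[Proposition 2.14]{BLMS23}. The inequality (T5) is due to Li \cite{Li19}; see \cite[Theorem 2.10]{FP23} for this form.
\begin{enumerate}
\item[(T1)] Harder--Narasimhan filtrations exist. A semistable object of finite tilt slope has $\Delta\geq0$ and has a finite filtration with stable factors of the same tilt slope. If $E\in\Coh^{\beta}(X)$ and $\ch_{1}^{\beta}(E)=0$, then the numerator of $\nu_{\alpha,\beta}(E)$ is non-negative, and it vanishes only if $E$ is a sheaf of finite length.
\item[(T2)] In the region $\ch_{1}^{\beta}(E)>0$, stability of $E$ is an open condition and semistability is a closed one. Semistability is lost only at an {\it actual wall} for $E$, where there is an exact sequence $0\to A\to E\to B\to0$ of semistable objects with the same finite tilt slope and non-proportional $\ch_{\leq2}$. In this case $\Delta(A),\Delta(B)<\Delta(E)$.
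\item[(T3)] If $r(E)>0$ and $\beta<\mu(E)$, then $E$ is semistable at $(\alpha,\beta)$ for $\alpha\gg0$ if and only if it is a $2$-Gieseker semistable sheaf.
\item[(T4)] The object $\CO_{X}(k)$ is stable for $\beta<k$, and $\CO_{X}(k)[1]$ is stable for $\beta>k$.
\item[(T5)] A semistable object satisfies $\alpha^{2}\Delta+4(\ch_{2}^{\beta})^{2}\geq6\,\ch_{1}^{\beta}\ch_{3}^{\beta}$. In particular, $\ch_{3}^{\beta}\leq\frac{\alpha^{2}}{6}\ch_{1}^{\beta}$ if $\nu_{\alpha,\beta}=0$.
\end{enumerate}

\subsection{Wall-and-chamber structure}

Following \cite{Li19}, we choose coordinates in which walls are line segments. For $r(E)\neq0$, set $\Pi(E)=(d/r,h/r)\in\RN^{2}$. We identify $(\alpha,\beta)$ with the point $(x,y)$ given by
$$
x=1+3\beta,\qquad y=\frac{x^{2}+x+4}{6}+\frac32\alpha^{2}.
$$
The upper half plane becomes the convex region $\Sigma=\{6y>x^{2}+x+4\}$. On $\Sigma$ we have $y>\frac58$ and $3\ch_{1}^{\beta}=d-xr$. The inequality $\Delta(E)\geq0$ means that $\Pi(E)\notin\Sigma$. The tangent line to $\partial\Sigma$ at $\Pi(\CO_{X}(-1))=(-2,1)$ is $y=-\frac x2$.

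For a line $L=\{y=t-sx\}$ meeting $\Sigma$, set $\lambda_{L}:=h+sd-tr$. At every point of $L\cap\Sigma$,
\begin{equation}\label{lambda}
\lambda_{L}(E)=3\,\ch_{1}^{\beta}(E)\big(\nu_{\alpha,\beta}(E)+s+\tfrac12+\beta\big)\quad\text{if }\ch_{1}^{\beta}(E)>0.
\end{equation}
In the $(\alpha,\beta)$-plane, $L\cap\Sigma$ is a semicircle with centre $\beta=-\frac12-s$. We say that $E$ is {\it (semi)stable along $L$} if $\lambda_{L}(E)=0$ and $E$ is (semi)stable of finite tilt slope at one point of $L\cap\Sigma$. The same then holds at every point of $L\cap\Sigma$ (\cite[Lemma 4.3]{BMS16}).

\begin{rem}\label{segment}
Suppose that $r(E)>0$ and that $E$ has an actual wall at $\bp\in\Sigma$. For one of the two factors, $r/\ch_{1}^{\beta}$ is strictly larger than for $E$. This factor has positive rank, and its image under $\Pi$ lies on the open segment from $\bp$ to $\Pi(E)$.
\end{rem}

\begin{lem}\label{vanishing}
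Let $E$ be semistable along $L$, and let $k\in\ZN$. If both endpoints of the semicircle $L\cap\Sigma$ satisfy $k-2<\beta<k$, then $H^{i}(E(-k))=0$ for $i\neq1$.
\end{lem}

\begin{proof}
The points $\Pi(\CO_{X}(k))$ and $\Pi(\CO_{X}(k-2))$ lie strictly above $L$. By \eqref{lambda}, on $L\cap\Sigma$ we have $\nu(\CO_{X}(k-2)[1])<\nu(E)<\nu(\CO_{X}(k))$. Hence $\Hom(\CO_{X}(k),E[i])=0$ for $i\leq0$, and $\Hom(E,\CO_{X}(k-2)[j])=0$ for $j\leq1$. Now apply Serre duality.
\end{proof}

\subsection{Stability conditions on the Kuznetsov component}

Let $\T_{\alpha,\beta}$ (resp. $\F_{\alpha,\beta}$) consist of the objects of $\Coh^{\beta}(X)$ whose Harder--Narasimhan factors have $\nu_{\alpha,\beta}>0$ (resp. $\leq0$). Set $\V=\{(\alpha,\beta)\mid0<\alpha<\min(-\beta,1+\beta)\}$.

\begin{thm}[{\cite[Theorem 6.8]{BLMS23}, \cite{PY22}, \cite{FP23}}]
For $(\alpha,\beta)\in\V$, the heart $\A(\alpha,\beta)=\langle\F_{\alpha,\beta}[1],\T_{\alpha,\beta}\rangle\cap\Ku(X)$ and the central charge $\ch_{1}^{\beta}+i(\ch_{2}^{\beta}-\frac{\alpha^{2}}{2}r)$ define a Serre-invariant stability condition on $\Ku(X)$. All Serre-invariant stability conditions lie in one $\widetilde{\mathrm{GL}}{}^{+}_{2}(\RN)$-orbit.
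\end{thm}

We may therefore test $\sigma$-semistability at any point of $\V$. For $F\in\F_{\alpha,\beta}$, the phase of $F[1]$ is an increasing function of $\nu_{\alpha,\beta}(F)$. By \cite{BLM+}, the $\sigma$-semistable objects of given class and phase form an open substack of the stack of complexes on $X$ without negative self-extensions, and $M_{\sigma}(v)$ is its good moduli space.

\section{Non-emptiness of moduli spaces}\label{nonempty}

Two reduced fractions $\mu_{1}=\frac{c_{1}}{r_{1}}<\mu_{2}=\frac{c_{2}}{r_{2}}$ are {\it adjacent} if $r_{1}c_{2}-r_{2}c_{1}=1$. Every $\mu\in\Q\setminus\ZN$ equals $\frac{c_{1}+c_{2}}{r_{1}+r_{2}}$ for a unique adjacent pair, called its {\it parents}. If $\mu$ lies strictly between two adjacent fractions, its parents lie in the closed interval between them. Induction on parents was used for $\sigma$-stable objects in \cite[\S 2]{LLPZ24}. For sheaves, we must also keep track of reflexivity.

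\begin{lem}\label{farey}
Let $0\to A\to E\to B\to0$ be a non-split extension of sheaves with $A$ reflexive.
\begin{enumerate}
\item[(1)] If $A$ and $B$ are $\mu$-stable and $r(A)c(B)-r(B)c(A)=1$, then $E$ is $\mu$-stable.
\item[(2)] The sheaf $E$ is reflexive if $B$ is reflexive. It is also reflexive if $B=I_{\ell}$, $A$ is locally free along $\ell$, and $H^{1}(A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The slopes of $E$ lie in $[\mu(A),\mu(B)]$. Thus the pair $(r,c)$ of each Harder--Narasimhan factor is a non-negative integral combination of those of $A$ and $B$. If $E$ is not $\mu$-semistable, its last factor $E''$ therefore has the same $(r,c)$ as $A$. The map $A\to E''$ is non-zero since $\Hom(B,E'')=0$, so it is an isomorphism in codimension one. Then $E\to(E'')^{**}\cong A$ splits the extension. Hence $E$ is $\mu$-semistable, and it is $\mu$-stable since $r(E)$ and $c(E)$ are coprime.

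(2) The first case is standard. In the second, $\Ext^{1}(I_{\ell},A)$ injects into $H^{0}(\CExt^{1}(I_{\ell},A))=H^{0}(A|_{\ell})$. So the extension class is non-zero at the generic point of $\ell$, and $E$ is locally free there. Thus $E$ is locally free outside a finite set and has homological dimension $\leq1$. Such a sheaf is reflexive.
\end{proof}

Let $p\in X$ be a point. Consider the kernels of the evaluation maps
$$
\CO_{X}^{\oplus3}\to I_{\ell}(1),\qquad\CO_{X}^{\oplus4}\to I_{p}(1),\qquad\CO_{X}^{\oplus5}\to\CO_{X}(1),
$$
and denote them by $E_{-1/2}$, $E_{-1/3}$ and $\U$. They are reflexive subsheaves of trivial bundles with $c=-1$ and no sections, so they are $\mu$-stable (cf. \cite[Lemma 5.1]{BBF+}). The first two lie in $\Ku(X)$, and $E_{-1/3}$ is not locally free at $p$. By $E_{0}$ we mean the ideal sheaf of a general line, chosen anew at each use.

\begin{prop}\label{Emu}
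For every reduced fraction $\mu=\frac cr\in[-\frac12,0)$, there is a reflexive $\mu$-stable sheaf $E_{\mu}\in\Ku(X)$ of rank $r$ and slope $\mu$ with $\Hom(E_{\mu},\CO_{X})\neq0$ and $H^{0}(E_{\mu}(1))\neq0$. For $\mu\geq-\frac13$, it can be chosen not locally free.
\end{prop}

\begin{proof}
The sheaves $E_{-1/2}$ and $E_{-1/3}$ have these properties. Any other $\mu$ has parents $\mu_{1}<\mu_{2}$ in $[-\frac12,-\frac13]$ or in $[-\frac13,0]$. Classes with these slopes have $a,b\geq0$, and \eqref{euler} gives $\chi(E_{\mu_{2}},E_{\mu_{1}})<0$. Choose a non-split extension
\begin{equation}\label{Emu-seq}
0\to E_{\mu_{1}}\to E_{\mu}\to E_{\mu_{2}}\to0.
\end{equation}
It is reflexive and $\mu$-stable by Lemma \ref{farey}. It inherits a map to $\CO_{X}$ from $E_{\mu_{2}}$ and a map from $\CO_{X}(-1)$ from $E_{\mu_{1}}$. Since $\CExt^{2}(E_{\mu_{2}},\CO_{X})=0$, the sheaf $\CExt^{1}(E_{\mu},\CO_{X})$ surjects onto $\CExt^{1}(E_{\mu_{1}},\CO_{X})$. This proves the last claim by induction.
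\end{proof}

\begin{prop}\label{excess}
For every primitive $v\in\mathcal{N}(\Ku(X))$ of positive rank, there is a $\mu$-stable sheaf $E$ with $\ch_{\leq2}(E)=\ch_{\leq2}(v)$ and $\chi(E)\geq0$. If $\mu(v)\notin(-\frac23,0]\cup\{-1\}$, we can achieve $\chi(E)>0$.
\end{prop}

\begin{proof}
Write $\mu(v)=\mu_{0}+j$ with $\mu_{0}\in(-1,0]$ and $j\in\ZN$. Set $F=E_{\mu_{0}}$ if $\mu_{0}\geq-\frac12$, and $F=(E_{-1-\mu_{0}})^{D}$ otherwise. By \eqref{dual} and Proposition \ref{Emu}, we have $h(F)=0$ and $\chi(F)\geq0$, with $\chi(F)>0$ if $\mu_{0}\leq-\frac23$. This settles the case $j=0$. If $j=-1$ and $\mu_{0}=0$, take $E=I_{\ell}(-1)$.

Consider the remaining cases. We have $h(F(i))=3e_{i}$, where
$$
e_{i}=i\,c(F)+\tfrac12i(i+1)\,r(F).
$$
This sequence is non-increasing for $i\leq0$ and increasing for $i\geq0$, with $e_{0}=0$ and $e:=e_{j}>0$. There is a non-zero map $F\to\CO_{X}$. Since $\mu_{0}>-1$, the support $Z$ of its cokernel has dimension $\leq1$. Let $C\subset X$ be a complete intersection curve of type $(1,e)$ with no component in $Z$, and set
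$$
E:=\ker(F\to\CO_{C})(j).
$$
Then $E$ is $\mu$-stable, $h(E)=0$, and
\begin{equation}\label{chiE}
\chi(E)\geq\chi(F(j))-\chi(\CO_{C}(j))=\chi(F(j))-3ej+\tfrac32e(e-1).
\end{equation}
The inequality is strict if $C$ meets $Z$.

{\bf Case 1: $j\leq-1$.} Here $\chi(F(j))=\chi(F)-3\sum_{j<i<0}e_{i}\geq3e(j+1)$, so $\chi(E)\geq3e>0$.

{\bf Case 2: $j\geq2$.} Here $\chi(F(j))>3e$ and $e\geq\frac12j(j+1)\geq2j-1$, so $\chi(E)>\frac32e(e+1-2j)\geq0$.

{\bf Case 3: $j=1$.} The right side of \eqref{chiE} is $\chi(F)+\frac32e(e-1)$. It is positive unless $e=1$ and $\chi(F)=0$, which forces $F=I_{\ell}$ or $F=E_{-1/2}$. In these two cases $Z\neq\emptyset$, because a surjection $F\to\CO_{X}$ would have kernel $0$ or $\CO_{X}(-1)$ and would give $\chi(F)=1$. We then choose the plane cubic $C$ through a point of $Z$.
\end{proof}

\begin{cor}\label{nonempty-cor}
The moduli space $\MX(v)$ is non-empty for every $v\in\mathcal{N}(\Ku(X))$ of positive rank.
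\end{cor}

\begin{proof}
If $v$ is primitive, take a subsheaf of colength $\chi(E)$ in the sheaf $E$ of Proposition \ref{excess}. In general, take direct sums.
\end{proof}

\section{Bounds on Chern characters}\label{bounds}

\subsection{The second Chern character}

\begin{lem}\label{H2}
Let $E$ be a $\mu$-semistable sheaf with $-1<\mu(E)<0$ and $(h+d+r)(E)>0$. If $E$ is semistable at $(\alpha,-1)$ for all $\alpha>0$, then $H^{i}(E)=0$ for $i\neq1$.
\end{lem}

\begin{proof}
Slope semistability gives $H^{0}(E)=H^{3}(E)=0$. By \eqref{RR},
$$
\lim_{\alpha\to0}\nu_{\alpha,-1}(E)=\frac{h+d/2}{d+2r}>-\frac12=\lim_{\alpha\to0}\nu_{\alpha,-1}(\CO_{X}(-2)[1]).
$$
Hence $H^{2}(E)^{*}=\Hom(E,\CO_{X}(-2)[1])=0$.
\end{proof}

Consider the convex set
$$
R:=\{(x,y)\mid-2\leq x\leq1,\ y>\max(0,\,x,\,-1-x)\}.
$$
It contains $\Sigma\cap\{-2\leq x\leq1\}$ and is symmetric under $x\mapsto-1-x$. The next result strengthens \cite[Proposition 3.2]{Li19} for cubic threefolds, and its proof uses Li's reduction to an object of minimal discriminant. Some cases of low rank appear in \cite{BBF+,MY24}.

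\begin{prop}\label{bogomolov}
\begin{enumerate}
\item[(1)] Let $E$ be a $\mu$-semistable sheaf, or an object of positive rank which is semistable of finite tilt slope at a point with $\beta\geq-1$. Then $\Pi(E)\notin R$.
\item[(2)] Let $E$ be a $\mu$-semistable sheaf with $-1<\mu(E)<0$ and $\Pi(E)\in\partial R$. Then $E$ is semistable at all $(\alpha,\beta)$ with $-1\leq\beta<\mu(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a counterexample $E$ with $\Delta(E)$ minimal. Since $\Pi(E)\notin\Sigma$, we have $-1<\mu(E)<0$. By Remark \ref{segment} and the convexity of $R$, a minimal counterexample has no actual wall at a point with $-1\leq\beta<\mu(E)$. So $E$ is a $\mu$-semistable sheaf by (T3). Replace $E$ by the double dual of a $\mu$-stable factor with maximal $h/r$. This is again a minimal counterexample, so we may assume that $E$ is $\mu$-stable and reflexive.

Now $E^{D}$ is also a minimal counterexample, and Lemma \ref{H2} applies to both sheaves. Thus $\chi(E)\leq0$ and $\chi(E^{D})\leq0$. By \eqref{dual}, $h(E)\leq\chi(E)+\chi(E^{D})\leq0$, which contradicts $\Pi(E)\in R$.

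(2) By (1), $E$ is $2$-Gieseker semistable. The open segment from a point of $R$ to $\Pi(E)$ lies in $R$. So Remark \ref{segment} and (1) exclude all actual walls in the stated range.
\end{proof}

Set $\kappa:=\ch_{2}+\frac12c$, so that $3\kappa(E)=(h+d+r)(E(-1))$. By additivity, a torsion-free sheaf $E$ satisfies
\begin{equation}\label{three}
\begin{aligned}
h(E)&\leq0 &&\text{if its slopes lie in }[-\tfrac23,-\tfrac13],\\
h(E)&\leq d(E) &&\text{if its slopes lie in }[-\tfrac13,0],\\
\kappa(E)&\leq0 &&\text{if its slopes lie in }[0,\tfrac13].
\end{aligned}
\end{equation}

\begin{lem}\label{positive}
Let $E$ be semistable along $L=\{y=t-sx\}$ with $s,t>0$. Then $L\cap\Sigma$ contains a point with $-2\leq x<-\frac12$, and $d(E)\geq1$.
\end{lem}

\begin{proof}
The midpoint of the segment $L\cap\Sigma$ has $x=-\frac12-3s$. Suppose that this is less than $-2$. The line $L$ is strictly above the tangent $y=-\frac x2$ there and at $x=0$, hence also at $x=-2$. So in all cases there is a point $\bp=(x,y)$ as required.

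We have $d(E)>x\,r(E)$, which proves $d(E)>0$ if $r(E)\leq0$. If $r(E)>0$ and $d(E)\leq0$, then $\Pi(E)$ lies on the segment from $\bp$ to $(0,t)$. This segment is contained in $R$, which contradicts Proposition \ref{bogomolov}.
\end{proof}

\subsection{Kronecker complexes}

Let $V=H^{0}(\CO_{X}(1))\cong\CN^{5}$. A {\it Kronecker complex of type $(n,m)$} is a complex $[\CO_{X}(-1)^{\oplus n}\to\CO_{X}^{\oplus m}]$ in degrees $-1,0$. Since $(\CO_{X}(-1),\CO_{X})$ is a strong exceptional pair, these complexes form the extension closure of $\CO_{X}$ and $\CO_{X}(-1)[1]$. This category is equivalent to that of representations of the Kronecker quiver with five arrows. At $(\alpha,\beta)=(\frac12,-\frac12)$, the numerator of the tilt slope is $\kappa$, and all Kronecker complexes are semistable of tilt slope $0$.

On projective spaces, the stability of general complexes of this form (Steiner bundles) is studied in \cite{Hui11,CHS22}. We need a statement on $X$ that also covers special complexes.

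\begin{lem}\label{kron}
Let $0\to A\to K\to B\to0$ be exact in $\Coh^{-1/2}(X)$, where $K$ is a Kronecker complex. If $\kappa(A)\geq0$ and $\Hom(\CO_{p},B)=0$ for all $p\in X$, then $A$ and $B$ are Kronecker complexes.
\end{lem}

\begin{proof}
We argue by induction on $n+m$. Semistability of $K$ gives $\kappa(A)=0$, so every subobject of $B$ has $\kappa\leq0$. By (T1), every non-zero subobject of $B$ has finite tilt slope $\leq0$. Choose a Kronecker subcomplex $F\subset K$ isomorphic to $\CO_{X}$ or $\CO_{X}(-1)[1]$. Since $F$ is stable of tilt slope $0$, the map $F\to B$ is zero or injective.

If it is zero, apply induction to $0\to A/F\to K/F\to B\to0$. If it is injective, apply induction to $0\to A\to K/F\to B/F\to0$. This is allowed because $\Ext^{1}(\CO_{p},F)=0$.
\end{proof}

\begin{lem}\label{steiner}
Let $K$ be a Kronecker complex of type $(n,m)$ with $m>4n>0$. Suppose that $nm''\leq mn''$ for every quotient Kronecker complex of type $(n'',m'')$. Then $K$ is a $\mu$-semistable sheaf, locally free outside a finite set.
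\end{lem}

\begin{proof}
Set $\mu_{0}=\frac{n}{m-n}\in(0,\frac13)$. Let $B$ be the quotient of $\CH^{0}(K)$ formed by the Harder--Narasimhan factors of slope $<\mu_{0}$. It is globally generated, so $\kappa(B)\leq0$ by \eqref{three}. The map $K\to B$ is surjective in $\Coh^{-1/2}(X)$. By Lemma \ref{kron}, $B$ is a quotient Kronecker complex, of type $(n'',m'')$ say. Then $\ch_{1}^{\mu_{0}}(B)=\frac{mn''-nm''}{m-n}\geq0$, which forces $B=0$.

Now $\ch_{1}^{\mu_{0}}(K)=0$ implies that $\CH^{-1}(K)=0$, and that $K$ is $\mu$-semistable up to torsion supported in codimension $\geq2$. There is no such torsion, because $K$ has a two-term locally free resolution. Finally, $\kappa(K^{**})\leq0=\kappa(K)$ by \eqref{three}, so $K^{**}/K$ has finite length.
\end{proof}

\begin{prop}\label{h1-bound}
Let $E$ be semistable along $L=\{y=t-sx\}$ with $s,t>0$. Set $n_{i}=\dim H^{1}(E(-i))$, and suppose that $\delta:=n_{1}-n_{0}>0$. Then
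$$
\frac{\delta}{\delta+3n_{1}}\leq\frac{t}{1+s}.
$$
\end{prop}

\begin{proof}
For a non-zero subspace $W\subset H^{1}(E(-1))$, let $W'$ be the kernel of the multiplication map $W\otimes V\to H^{1}(E)$. Set $n=\dim W$ and $m=\dim W'$, and choose $W$ with $m/n$ maximal. Then $m/n\geq4+\delta/n_{1}$. Consider the complex
$$
P=[W'\otimes\CO_{X}\to W\otimes\CO_{X}(1)]
$$
in degrees $0,1$. By the definition of $W'$, the natural map $W\otimes\CO_{X}(1)[-1]\to E$ extends to a map $\phi\colon P\to E$. It induces the inclusion $W=H^{1}(P(-1))\subset H^{1}(E(-1))$.

By maximality, the derived dual $K$ of $P$ satisfies the hypothesis of Lemma \ref{steiner}. Hence $\CH^{0}(P)=K^{*}$ is $\mu$-semistable and $T:=\CH^{1}(P)$ has finite length. Moreover,
$$
\Pi(K^{*})=(x_{1},x_{1})\in\partial R,\qquad\frac14\geq x_{1}=\frac{m-4n}{m-n}\geq\frac{\delta}{\delta+3n_{1}}.
$$

Suppose that $x_{1}>\frac{t}{1+s}$, that is, $\lambda_{L}(K^{*})>0$. By Proposition \ref{bogomolov}(2), $K^{*}$ is semistable at the point given by Lemma \ref{positive}. By \eqref{lambda}, we get $\Hom(K^{*},E)=0$. So $\phi$ factors through $T[-1]$, and $W\to H^{0}(T(-1))$ is injective. Multiplication by a general linear form then gives an injection $W\to H^{0}(T)$. This injection factors through $H^{1}(P)$, which has dimension $5n-m<n$, a contradiction.
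\end{proof}

\subsection{The third Chern character}

In the next lemma, (T5) alone gives only $z\leq\frac23q^{2}$. To get the sharp bound, we follow the Harder--Narasimhan filtration along a horizontal line. The function $u$ in the proof is a threefold analogue of the Chern degree functions of Lahoz--Rojas \cite{LR23}. For genus bounds obtained from tilt stability in rank one, see \cite{MS20}.

\begin{lem}\label{flow}
Let $F$ be semistable at $(\alpha,0)$ for all $\alpha>0$, with $\ch(F)=(r,1,-q,z)$ and $q\geq\frac12$. Then $z\leq\frac{q^{2}}{2}+\frac1{24}$.
\end{lem}

\begin{proof}
For $q=\frac12$, this is (T5) with $\alpha\to0$. Let $q>\frac12$. Then $\Delta(F)=1+2rq\geq0$ gives $r\geq0$. If $\CH^{-1}(F)\neq0$, the subobject $\CH^{-1}(F)[1]$ has $c=1$ by semistability. Then $\CH^{0}(F)$ is torsion and $r<0$. So $F$ is a sheaf. Its slopes are positive, and it has no subsheaf supported in codimension $\geq2$.

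Fix $\alpha>0$. For $\beta\leq0$, the sheaf $F$ lies in $\Coh^{\beta}(X)$, and its Harder--Narasimhan factors at $(\alpha,\beta)$ have finite tilt slope. Let $B_{\beta}\in\F_{\alpha,\beta}$ be the quotient of $F$ formed by the factors of tilt slope $\leq0$. Then $B_{0}=F$. For $\beta\ll0$, $F$ is a quotient in $\Coh^{\beta}(X)$ of a fixed sum of line bundles, so $B_{\beta}=0$ by (T4). Define
$$
u(\beta)=\tfrac{\alpha^{2}}{2}r(B_{\beta})-\ch_{2}^{\beta}(B_{\beta})\geq0,\qquad
w(\beta)=\ch_{3}^{\beta}(B_{\beta})-\tfrac{\alpha^{2}}{2}\ch_{1}^{\beta}(B_{\beta}).
$$

{\bf Step 1.} Given $\beta_{0}\leq0$, refine the Harder--Narasimhan filtration at $(\alpha,\beta_{0})$ to a filtration with stable factors. These factors stay stable for $\beta$ near $\beta_{0}$. Non-zero tilt slopes keep their sign. A factor of tilt slope $0$ has positive tilt slope for $\beta<\beta_{0}$ and negative tilt slope for $\beta>\beta_{0}$, because $\frac{\partial}{\partial\beta}\ch_{2}^{\beta}=-\ch_{1}^{\beta}$.

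By compactness, $\ch(B_{\beta})$ is therefore piecewise constant and right-continuous, with finitely many jumps. Each jump adds the class of a semistable object of tilt slope $0$. It follows that $u$ is continuous, and by (T5) the jumps of $w$ are negative. Between the jumps, $w'=u$ and $u'=\ch_{1}^{\beta}(B_{\beta})$. Hence
\begin{equation}\label{integral}
z-\frac{\alpha^{2}}{2}=w(0)\leq\int_{-\infty}^{0}u(\beta)\,\mathrm{d}\beta.
\end{equation}

{\bf Step 2.} We claim that $u'\geq\min(1,\sqrt{2u})$ between the jumps. Let $\beta<0$ and $B_{\beta}\neq0$. Let $G$ be the last Harder--Narasimhan factor of $F$, let $\nu\leq0$ be its tilt slope, and set $\gamma=\ch_{1}^{\beta}(G)$. Then $0<\gamma\leq u'$.

The sheaf $\CH^{0}(G)$ is a quotient of $F$, so its slopes are positive, while those of $\CH^{-1}(G)$ are negative. Thus the integer $c(G)$ is at least $1$. If $r(G)\geq0$, then $u'\geq\gamma\geq1$. If $r(G)\leq-1$, then
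$$
0\leq\Delta(G)=\gamma^{2}-2r(G)\nu\gamma-\alpha^{2}r(G)^{2}
$$
gives $|\nu|\leq\frac\gamma2$. Since $\nu$ is the smallest tilt slope, $u\leq|\nu|\,u'\leq\frac12(u')^{2}$. This proves the claim.

{\bf Step 3.} By the claim, $u\leq\max(u,\sqrt{u/2})\,u'$. Since $u(0)=q+\frac{\alpha^{2}}{2}r\geq\frac12$, we obtain
$$
\int_{-\infty}^{0}u\,\mathrm{d}\beta\leq\int_{0}^{1/2}\sqrt{u/2}\,\mathrm{d}u+\int_{1/2}^{u(0)}u\,\mathrm{d}u=\frac{u(0)^{2}}{2}+\frac1{24}.
$$
Combine this with \eqref{integral} and let $\alpha\to0$.
\end{proof}

Define $\Psi(q)=0$ for $0\leq q<\frac12$ and $\Psi(q)=\frac32q^{2}+\frac58$ for $q\geq\frac12$. This function is non-decreasing. It is superadditive, because $3q_{1}q_{2}>\frac58$ for $q_{1},q_{2}\geq\frac12$.

\begin{prop}\label{castelnuovo}
Let $E$ be semistable along $L=\{y=t-sx\}$ with $t\leq0$ and $t+2s>1$. Then $q:=-\ch_{2}^{-1}(E)\geq0$ and $\chi(E)\leq\Psi(q)$.
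\end{prop}

\begin{proof}
The condition $t+2s>1$ says that $L\cap\Sigma$ contains a point $(\alpha_{0},-1)$. In particular, $\gamma:=\ch_{1}^{-1}(E)$ is a positive integer. We have $s>\frac12$ and $x_{*}:=t/(s-\frac12)\in(-2,0]$. From $\lambda_{L}(E)=0$ we get
$$
-3q=h+\tfrac12d=-(s-\tfrac12)(d-x_{*}r).
$$
So $q\geq0$ if $d-x_{*}r\geq0$. Otherwise $r>0$ and $-2<d/r<0$, and Proposition \ref{bogomolov} gives $h\leq\max(0,-r-d)\leq-\frac12d$. Thus $q\geq0$ in all cases.

We prove the second inequality by induction on $\gamma$. Consider the line through $(\alpha,-1)$ whose form $\lambda$ vanishes on $E$. Its intercept $t_{\alpha}$ satisfies $(d+2r)t_{\alpha}=2h+d+\frac32\alpha^{2}d$. This is affine in $\alpha^{2}$ and non-positive at $\alpha=0$ and $\alpha=\alpha_{0}$. So all these lines with $0<\alpha\leq\alpha_{0}$ satisfy the hypothesis. If $E$ is strictly semistable along one of them, we conclude by induction and superadditivity. Otherwise $E$ is stable at $(\alpha,-1)$ for all $\alpha\leq\alpha_{0}$, and there are three cases.

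{\bf Case 1: $2q<\gamma$.} As $\alpha\to0$, the endpoints of the semicircles tend to $-1-2q/\gamma$ and $-1$. Lemma \ref{vanishing} with $k=0$ gives $\chi(E)\leq0$.

{\bf Case 2: $2\leq\gamma\leq2q$.} By \eqref{RR}, (T5) and convexity in $\gamma$,
$$
\chi(E)\leq\frac{2q^{2}}{\gamma}+\frac\gamma2\leq\max(q^{2}+1,2q)=q^{2}+1.
$$
This is at most $\Psi(q)$, since $q\geq1$.

{\bf Case 3: $\gamma=1\leq2q$.} As $\gamma=1$, the object $E$ has no actual wall on $\beta=-1$. Lemma \ref{flow} applies to $E(1)$ and gives $\chi(E)=3\ch_{3}^{-1}(E)+\frac12\leq\Psi(q)$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

\subsection{The classes of type (A)}

\begin{lem}\label{A-sheaf}
Let $E$ be a $\mu$-semistable sheaf with $h(E)=0$ and $-\frac23<\mu(E)\leq-\frac13$. Then $H^{i}(E)=0$ for $i\neq1$, and so $\chi(E)\leq0$. If $\chi(E)=0$, then $E$ is Gieseker semistable, lies in $\Ku(X)$, and is $\sigma$-semistable. In this case $E$ is reflexive, and it is locally free if $\mu(E)\neq-\frac13$.
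\end{lem}

\begin{proof}
The vanishing follows from Proposition \ref{bogomolov}(2) and Lemma \ref{H2}. Suppose that $\chi(E)=0$. A subsheaf of the same slope has $h\leq0$, and it has $\chi\leq0$ if $h=0$. So $E$ is Gieseker semistable. The same two inequalities for $E^{**}$ show that $E=E^{**}$. If $\mu(E)\neq-\frac13$, then also $\chi(E^{D})\leq0$, and \eqref{dual} shows that $E$ is locally free.

Since $H^{*}(E)=0$, we have $H^{1}(E(-1))\cong\Hom(\U,E)$. This vanishes because $\mu(\U)=-\frac14$. Also $H^{0}(E(-1))=H^{3}(E(-1))=0$ and $\chi(E(-1))=0$. Hence $E\in\Ku(X)$.

Take $(\alpha,\beta)\in\V$ with $\beta<-\frac23$. For a class of type (A), the function $\ch_{2}^{\beta}$ is convex in $\beta$, non-positive at $-1$ and negative at $0$. Therefore
\begin{equation}\label{negative}
\ch_{2}^{\beta}-\tfrac{\alpha^{2}}{2}r<0\quad\text{on }\V.
\end{equation}
By Proposition \ref{bogomolov}(2), $E$ is semistable at $(\alpha,\beta)$, so $E[1]\in\A(\alpha,\beta)$. A non-zero quotient of $E[1]$ in this heart has the form $F[1]$ with $F\in\F_{\alpha,\beta}$, and the cokernel of $E\to F$ in $\Coh^{\beta}(X)$ lies in $\T_{\alpha,\beta}$. Thus $F$ is an extension of an object of $\T_{\alpha,\beta}$ by a quotient of $E$. It follows that $\nu_{\alpha,\beta}(F)\geq\nu_{\alpha,\beta}(E)$, and $E$ is $\sigma$-semistable.
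\end{proof}

\begin{prop}\label{typeA}
Statement {\rm(1)} of Theorem \ref{main1} holds if $v$ satisfies {\rm(A)}.
\end{prop}

\begin{proof}
By Lemma \ref{A-sheaf}, it suffices to show that a $\sigma$-semistable object $E$ of class $v$ is an even shift of a $\mu$-semistable sheaf. By \eqref{negative}, for each $(\alpha,\beta)\in\V$ there is an odd $k$ with $E[k]\in\A(\alpha,\beta)$. Objects of these hearts have cohomology sheaves in degrees $-2,-1,0$. If two values $k<k'$ occurred, $E[k]$ would be a sheaf of negative rank. So we may assume that $k=1$ on all of $\V$. For each $(\alpha,\beta)\in\V$ there is then an exact triangle
$$
F\to E\to T[-1],\qquad F\in\F_{\alpha,\beta},\quad T\in\T_{\alpha,\beta}.
$$
Here $\CH^{-1}(E)=\CH^{-1}(F)$ and $\CH^{1}(E)=\CH^{0}(T)$, while $G:=\CH^{0}(E)$ is an extension of $\CH^{-1}(T)$ by $\CH^{0}(F)$. Varying $\beta$, we see that $\CH^{-1}(E)$ has slopes $\leq-1$ and that $\CH^{1}(E)$ has slopes $\geq0$. Let $G_{1}\subset G_{2}\subset G$ be the parts of slopes $>-\frac13$ and $\geq-\frac23$. Write $v=w_{1}+[G_{2}/G_{1}]-w_{2}$, where
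$$
w_{1}=[G_{1}]-[\CH^{-1}(E)],\qquad w_{2}=[\CH^{1}(E)]-[G/G_{2}].
$$

For $\beta$ near $-1$, the class $w_{1}$ is that of the subobject $F_{1}=\ker(F\to\CH^{0}(F)/G_{1})$, which lies in $\F_{\alpha,\beta}$. Letting $(\alpha,\beta)\to(0,-1)$, we get $h(w_{1})+\frac12d(w_{1})\leq0$. If $F_{1}\neq0$, it is not a sheaf supported in codimension $\geq2$, so $d(w_{1})>0$. Hence $h(w_{1})\leq0$, with equality only if $G_{1}=\CH^{-1}(E)=0$.

For $\beta$ near $0$, the class $w_{2}$ is that of the quotient of $T$ by $\ker(\CH^{-1}(T)\to G/G_{2})[1]$. This quotient lies in $\T_{\alpha,\beta}$. Letting $(\alpha,\beta)\to(0,0)$, we get $\ch_{2}(w_{2})\geq0$. Hence
$$
h(w_{2})=3\ch_{2}(w_{2})+\tfrac32\ch_{1}^{-2/3}(w_{2})\geq0,
$$
with equality only if $G=G_{2}$ and $\CH^{1}(E)$ has finite length.

Finally, $h(G_{2}/G_{1})\leq0$ by \eqref{three}. Since $h(v)=0$, all three inequalities are equalities. So $G$ is torsion-free with slopes in $[-\frac23,-\frac13]$, and each of its Harder--Narasimhan factors has $h=0$.

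Let $G'\subset G$ be the first factor. It satisfies $\mu(G')\geq\mu(v)>-\frac23$, and there is a non-zero map $G'\to E$. Since $H^{1}(E)=0$ and $H^{0}(G/G')=0$, we have $H^{1}(G')=0$. By Lemma \ref{A-sheaf}, $\chi(G')=0$ and $G'[1]$ is a semistable object of $\A(\alpha,\beta)$ for $\beta<-\frac23$. Comparing phases gives $\nu_{\alpha,\beta}(G')\leq\nu_{\alpha,\beta}(v)$. For classes with $h=0$, this means $\mu(G')\leq\mu(v)$. So $G'=G$. Then $\CH^{1}(E)$ has length $\chi(G)-\chi(E)=0$, and $E=G$.
\end{proof}

\subsection{The classes of types (B) and (C)}

For an integer $\delta\geq1$, set
$$
N(\delta):=\Big\lfloor\frac{(\delta+1)(\delta+4)}{6}\Big\rfloor.
$$

\begin{lem}\label{arith}
For $d=a-b\geq2$, the following are equivalent:
\begin{enumerate}
\item[(i)] condition {\rm(B)};
\item[(ii)] $(d-1)b\geq d\,N(d-1)$;
\item[(iii)] $\delta b\geq d\,N(\delta)$ for all $1\leq\delta\leq d-1$.
\end{enumerate}
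In particular, {\rm(B)} implies $b\geq d$, and it is inherited by proportional classes of smaller positive rank.
\end{lem}

\begin{proof}
The ratio $N(\delta)/\delta$ equals $\frac{\delta+5}{6}+\frac{2}{3\delta}$ if $3\mid\delta+1$, and $\frac{\delta+5}{6}$ otherwise. So (i) and (ii) coincide when $3\nmid d$. When $3\mid d$, (ii) says that $6b-d(d+4)\geq\frac{4d}{d-1}$. The left side is a multiple of $3$ and the right side lies in $(4,6]$, so this is again (i).

The ratios $N(\delta)/\delta$ are non-decreasing, except for the values $\frac32,\frac43,\frac32$ at $\delta=2,3,4$. Thus (ii) and (iii) could differ only for $d=4$, where both read $b\geq6$. The last statement follows from (iii), since (B) reads $b\geq1$ for $d=1$.
\end{proof}

Let $v$ satisfy (B) or (C). Then $\ch_{2}^{-1}(v)=\frac d6>0$ and $\ch_{2}^{-1/2}(v)=-\frac{5r}{24}<0$. Taking $\alpha$ small, we find a point $\bp_{v}=(\alpha,\beta)\in\V$ with $\beta<-\frac12$ and $\nu_{\alpha,\beta}(v)=0$. The corresponding semicircle has endpoints $\beta\pm\alpha\in(-1,0)$. By Lemma \ref{vanishing}, an object $E$ which is semistable of tilt slope $0$ at $\bp_{v}$ satisfies
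\begin{equation}\label{pv}
H^{i}(E)=H^{i}(E(-1))=0\quad\text{for }i\neq1.
\end{equation}

\begin{prop}\label{nowalls}
Let $v=v_{a,b}$ satisfy {\rm(B)} or {\rm(C)}. Let $E$ be semistable at some point with $\beta<\mu(v)$, and suppose that $\ch_{\leq2}(E)=\ch_{\leq2}(v)$ and $\chi(E)\geq0$. Then $E$ is semistable at every point with $\beta<\mu(v)$, and $\chi(E)=0$.
\end{prop}

\begin{proof}
By \eqref{pv}, it suffices to exclude actual walls for $E$. Set $d_{0}=a-b$ and write $\Pi(v)=(x_{0},0)$. An actual wall lies on a line $y=s(x_{0}-x)$ with $s>0$. By Lemma \ref{positive}, both factors have $d\geq1$. By Remark \ref{segment}, one of them has $r>0$, $d/r<x_{0}$ and $h>0$.

Suppose that $v$ satisfies (C), so that $x_{0}=1$. Then $d_{0}=2$ and both factors have $d=1$. The factor just mentioned has $r>1$, so $r\geq4$ because $r\equiv d\pmod 3$. The other factor then has $r\leq-2$. It therefore has $d-xr<0$ at the point given by Lemma \ref{positive}, which is impossible.

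From now on, suppose that $v$ satisfies (B). Then $b\geq d_{0}$ and $x_{0}=\frac{d_{0}}{d_{0}+3b}\leq\frac14$. Call a line $y=t-sx$ {\it admissible} if it meets $\Sigma$ and
$$
s>0,\qquad0<t<(1+s)x_{0}.
$$
The last inequality says that the line passes strictly below $(x_{0},x_{0})$. The line of our wall is admissible.

{\bf Step 1.} {\it If $Z$ is semistable along an admissible line, then $d(Z)\geq1$ and $h(Z)\leq d(Z)$.}

The first inequality is Lemma \ref{positive}. With $x_{*}=\frac{t}{1+s}$, we have $h-d=-(1+s)(d-x_{*}r)$ on $Z$. If this were positive, then $r>0$ and $0<d/r<x_{0}$. So $\Pi(Z)$ would lie in $R$, contradicting Proposition \ref{bogomolov}.

{\bf Step 2.} {\it We decompose the two factors further.}

Let $Z$ be semistable along an admissible line $L$ with intercept $t$. For $\tau\leq t$, consider the line
$$
L_{\tau}=\{y=\tau-s_{\tau}x\},\qquad s_{\tau}=\frac{\tau\,r(Z)-h(Z)}{d(Z)},
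$$
so that $\lambda_{L_{\tau}}(Z)=0$ and $L_{t}=L$. Let $\tau_{0}\geq0$ be minimal such that $L_{\tau}$ meets $\Sigma$ for all $\tau\in(\tau_{0},t]$. Since $\Delta(Z)\geq0$, the function $\ch_{1}^{\beta}(Z)$ stays positive on the segments $L_{\tau}\cap\Sigma$.

We check that these lines are admissible. This is clear if $r(Z)\leq0$, because then $s_{\tau}\geq s_{t}$. Let $r(Z)>0$ and $\Pi(Z)=(x_{Z},y_{Z})$. We have $y_{Z}<x_{0}$: this follows from Step 1 if $x_{Z}<x_{0}$, and from the admissibility of $L$ otherwise. The segment $L_{\tau}\cap\Sigma$ lies to the left of $\Pi(Z)$ at height $>\frac58$, so $s_{\tau}>0$. The height of $L_{\tau}$ at $x_{0}$ is at most $y_{Z}$ if $x_{Z}\leq x_{0}$, and at most the height of $L$ at $x_{0}$ otherwise. So $L_{\tau}$ is admissible.

If $Z$ is strictly semistable along one of these lines, replace it by its stable factors there. Since all factors have $d\geq1$, this process stops. Applying it to the two factors of our wall, we obtain
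$$
\ch(E)=\ch(Z_{1})+\cdots+\ch(Z_{k}),
$$
where each $Z_{i}$ is stable along all of its lines $L_{\tau}$ with $\tau\in(\tau_{0},t]$. At least one $Z_{i}$ has $h>0$.

{\bf Step 3.} Consider the additive function
$$
\theta(Z):=d_{0}\,\chi(Z(-1))+b\,h(Z)=d_{0}\,\chi(Z)+(b-d_{0})\,h(Z).
$$
We claim that $\theta(Z)\leq0$ for each $Z=Z_{i}$, with strict inequality if $h(Z)>0$. This contradicts $\theta(E)=d_{0}\chi(E)\geq0$, and so finishes the proof.

{\bf Case 1: $L_{\tau_{0}}$ meets $\Sigma$.} Then $\tau_{0}=0$, and $Z$ is semistable along $L_{0}$. A line $y=-s_{0}x$ with $s_{0}\geq0$ meets $\Sigma$ only if $s_{0}>\frac12$. So $\delta:=-h(Z)=s_{0}\,d(Z)$ is positive. Since $h(E)=0$, Step 1 applied to the other $Z_{j}$ gives $\delta\leq d_{0}-d(Z)\leq d_{0}-1$. Proposition \ref{castelnuovo} applies with $3q=\delta-\frac12d(Z)\leq\delta-\frac12$, and gives
$$
\chi(Z(-1))=\chi(Z)+\delta\leq\frac{(\delta-\frac12)^{2}}{6}+\frac58+\delta=\frac{(\delta+1)(\delta+4)}{6}.
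$$
Hence $\theta(Z)\leq d_{0}N(\delta)-b\delta\leq0$ by Lemma \ref{arith}.

{\bf Case 2: $L_{\tau_{0}}$ is tangent to $\partial\Sigma$,} say at $x=\bar x$. Then $s_{\tau_{0}}=-\frac{2\bar x+1}{6}\geq0$ and $\tau_{0}=\frac{4-\bar x^{2}}{6}\geq0$. So the semicircles shrink to a point $\bar\beta\in[-1,-\frac12]$. By Lemma \ref{vanishing}, $\chi(Z)=-n_{0}$, where $n_{i}=\dim H^{1}(Z(-i))$. This proves the claim if $h(Z)\leq0$.

Suppose that $h(Z)>0$. Then $\bar\beta\neq-1$, since otherwise $h(Z)=-\frac12d(Z)$. So Lemma \ref{vanishing} also gives $\chi(Z(-1))=-n_{1}$, and $h(Z)=n_{1}-n_{0}$. By Proposition \ref{h1-bound},
$$
\frac{h(Z)}{h(Z)+3n_{1}}<x_{0}=\frac{d_{0}}{d_{0}+3b}.
$$
This is the inequality $\theta(Z)=b\,h(Z)-d_{0}n_{1}<0$.
\end{proof}

With the walls excluded, we compare the two notions of stability at $\bp_{v}$, as Ma--Yang did for $v_{2,1}$ in \cite[\S 4.2]{MY24}.

\begin{prop}\label{typeB}
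Statement {\rm(1)} of Theorem \ref{main1} holds if $v$ satisfies {\rm(B)} or {\rm(C)}.
\end{prop}

\begin{proof}
Let $(\alpha,\beta)=\bp_{v}$. By (T3) and Proposition \ref{nowalls}, a Gieseker semistable sheaf $E$ of class $v$ is semistable of tilt slope $0$ at $\bp_{v}$. By \eqref{pv} and $\chi(E)=\chi(E(-1))=0$, it lies in $\Ku(X)$. Then $E[1]\in\A(\alpha,\beta)$ has phase $1$, so it is $\sigma$-semistable.

Conversely, let $E$ be $\sigma$-semistable of class $v$. After an even shift, $E[1]\in\A(\alpha,\beta)$ has phase $1$. By (T1), there is an exact triangle $F\to E\to T[-1]$, where $F$ is semistable of tilt slope $0$ and $T$ is a sheaf of finite length. Since $\chi(F)$ is the length of $T$, Proposition \ref{nowalls} shows that $T=0$ and that $E=F$ is a $2$-Gieseker semistable sheaf. A subsheaf $E'$ with proportional $\ch_{\leq2}$ is again $2$-Gieseker semistable. By Lemma \ref{arith} and Proposition \ref{nowalls}, it has $\chi(E')\leq0$. Hence $E$ is Gieseker semistable.
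\end{proof}

\subsection{Stable sheaves outside the Kuznetsov component}

We now show that conditions (A)--(C) are necessary.

\begin{lem}\label{points}
Let $v\in\mathcal{N}(\Ku(X))$ be primitive of positive rank, with $\mu(v)\notin(-\frac23,0]\cup\{-1\}$. Then there is a $\mu$-stable sheaf $E\notin\Ku(X)$ of class $v$ with $\Ext^{2}(E,E)\neq0$.
\end{lem}

\begin{proof}
By Proposition \ref{excess}, there is an exact sequence $0\to E\to E'\to\CO_{p}\to0$, where $E$ and $E'$ are $\mu$-stable and $\ch(E)=v$. It does not split. If $E$ were in $\Ku(X)$, we would have
$$
\Ext^{1}(\CO_{p},E)\cong\Hom(I_{p}(1),E)\subset H^{0}(E)^{\oplus4}=0.
$$
So $E\notin\Ku(X)$. Since $\Hom(E,E'(-2))=0$, the non-zero space $\Hom(E,\CO_{p})$ injects into $\Ext^{1}(E,E(-2))\cong\Ext^{2}(E,E)^{*}$.
\end{proof}

\begin{lem}\label{rank3}
There is a Gieseker stable vector bundle $E\notin\Ku(X)$ of class $v_{3,0}$.
\end{lem}

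\begin{proof}
Let $\omega\in\Lambda^{2}V=H^{0}(\U(1))$ be a skew form of rank $4$ whose kernel is a point $p\in\PB^{4}\setminus X$. The cokernel $E$ of $\omega\colon\CO_{X}(-1)\to\U$ is a vector bundle of class $v_{3,0}$, with $H^{0}(E)=0$ and $H^{1}(E(-1))=\CN$. Its torsion-free quotients have rank $\leq3$ and slope $>-\frac14$, so $E$ is $\mu$-semistable.

Let $E'\subset E$ be a proper saturated subsheaf of slope $0$. It cannot have rank one, as $H^{0}(E)=0$. So $E/E'$ is a subsheaf of $\CO_{X}$. The space $\Hom(E,\CO_{X})$ is the kernel of $\omega$ on $V^{*}=\Hom(\U,\CO_{X})$, and its generator is surjective because $p\notin X$. Thus $E/E'=\CO_{X}$ and $h(E')=-1$. Hence $E$ is Gieseker stable.
\end{proof}

It remains to treat the slopes in $(-\frac13,0)$.

\begin{defn}
A {\it special pair} for $v$ is a pair $(P,Q)$ of $\mu$-semistable sheaves with slopes in $[-\frac13,0]$ and $\ch(P)+\ch(Q)=v$, such that:
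\begin{enumerate}
\item[(i)] $h(P)>0$, $H^{1}(P(-1))\neq0$ and $\ext^{1}(Q,P)\geq2$;
\item[(ii)] every non-split extension $0\to P\to E\to Q\to0$ is Gieseker stable.
\end{enumerate}
\end{defn}

Such a sheaf $E$ is not in $\Ku(X)$, since $H^{1}(P(-1))$ injects into $H^{1}(E(-1))$.

We record the Euler characteristics that will produce extensions. Let $[P]=m[\CO_{X}]-n[\CO_{X}(1)]$ with $4n<m\leq5n$. Let $C\subset X$ be a one-dimensional subscheme of degree $e\geq2$ with $g:=\chi(I_{C})\geq0$. Let $w=v_{a',b'}\neq0$ with $a',b'\geq0$. Then
\begin{equation}\label{eulers}
\begin{aligned}
\chi(w,P)&=3b'(m-5n)-3na'\leq-3a',\\
\chi(I_{C},w)&=r(w)(1-g-2e)+b'e<0,\\
\chi(I_{C},P)&=m(2-g-2e)-n(6-g-3e)<n(2-3g-5e)\leq-8.
\end{aligned}
\end{equation}
By \eqref{euler}, we also have $\chi(w,w')\leq0$ for any two such classes $w$ and $w'$.

\begin{prop}\label{pair1}
Let $v=v_{a,b}$ with $d=a-b\geq3$, and suppose that {\rm(B)} fails. If $3b\geq4d$ or $d=b=3$, then $v$ has a special pair.
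\end{prop}

\begin{proof}
Set $\delta=d-1$, $n=\min(b,N(\delta))$, $m=4n+\delta$ and $g=n-\delta$. By Lemma \ref{arith}, $\delta/n<d/b$. Hence $4<m/n<\frac{19}{4}$ if $3b\geq4d$. The same holds for $d=b=3$, where $(n,m)=(3,14)$.

{\bf Step 1: the sheaf $Q$.} We have $1\leq g\leq N(\delta)-\delta=\lfloor\frac{d(d-3)}{6}\rfloor+1$. The right side is the arithmetic genus of a curve of degree $d$ in one of the classes $kH$, $kH\pm\ell$ on a smooth hyperplane section. Adding isolated points to such a curve, we get a subscheme $C$ of degree $d$ with $\chi(I_{C})=g$.

Start with $Q_{0}=I_{C}$ and take non-split extensions $0\to E_{-1/3}\to Q_{i}\to Q_{i-1}\to0$. They exist by \eqref{eulers} and are $\mu$-stable by Lemma \ref{farey}. The sheaf $Q:=Q_{b-n}$ has
$$
d(Q)=1,\quad c(Q)=n-b,\quad h(Q)=-\delta,\quad\chi(Q)=g.
$$

{\bf Step 2: the bundle $P$.} Let $K$ be a general Kronecker complex of type $(n,m)$. It is a vector bundle, since $m-n\geq3$. Suppose that $K$ has a Kronecker subcomplex of type $(n',m')$ with quotient of type $(n'',m'')$. The choice of the two subspaces depends on $n'n''+m'm''$ parameters and imposes $5n'm''$ conditions on $K$. As $K$ is general, the first number is at least the second (cf. \cite{Sch92}). Hence
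\begin{equation}\label{general}
\frac{m'}{n'}+\frac{n''}{m''}\geq5\qquad\text{if }n',m''>0.
\end{equation}
If $nm''>mn''$, then $n',m''>0$ and the left side is less than $\frac mn+\frac nm<5$. So Lemma \ref{steiner} applies, and $P:=K^{*}$ is a $\mu$-semistable bundle with
$$
d(P)=h(P)=\delta,\quad c(P)=-n,\quad\chi(P)=-g,\quad H^{1}(P(-1))=\CN^{n}.
$$
Thus $\ch(P)+\ch(Q)=v$ and $-\frac13<\mu(P)<\mu(v)<0$. By \eqref{eulers}, $\ext^{1}(Q,P)\geq2$.

{\bf Step 3: stability.} Let $0\to P\to E\to Q\to0$ be non-split. Consider an exact sequence $0\to E'\to E\to E''\to0$ of non-zero torsion-free sheaves, where $E'$ has slopes $\geq\mu(v)$ and $E''$ has slopes $\leq\mu(v)$. To prove that $E$ is Gieseker stable, it suffices to show that $\mu(E'')=\mu(v)$ and $h(E'')>0$ for every such sequence.

Set $P'=P\cap E'$, $P''=P/P'\subset E''$ and $Q'=E'/P'\subset Q$. Then $Q'\neq0$ because $\mu(P)<\mu(v)$. As a quotient of $E'$, it has $d(Q')\geq1$. Since $Q$ is $\mu$-stable with $d(Q)=1$, the sheaf $Q/Q'\cong E''/P''$ is supported in codimension $\geq2$. In particular $P''\neq0$. Also $P'\neq0$, for otherwise $E\to(E'')^{**}\cong P$ would split the extension.

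Every quotient $P'/G$ has $d(P'/G)=d(E'/G)-1\geq0$. So the slopes of both $P'$ and $P''$ lie in $[-\frac13,0)$. From \eqref{three} and $h(P)=d(P)$, we get $h(P'')=d(P'')$. Consequently, the subsheaf $K':=(P'')^{*}\subset K$ has positive slopes and
$$
3\kappa(K')\geq h(P'')-d(P'')=0.
$$
The quotient $K/K'$ is torsion-free and globally generated. By Lemma \ref{kron}, $K'$ and $K/K'$ are Kronecker complexes. Their types satisfy
$$
n'=-c(P'')>0,\qquad m'-4n'=d(P''),\qquad m''-4n''=d(P')\geq0.
$$
Now \eqref{general} and $\mu(P'')\leq\mu(v)$ give
$$
\frac34\leq\frac{d(P'')}{n'}\leq\frac db.
$$
The second inequality must be an equality. This is clear if $3b\geq4d$. If $d=b=3$, it holds because $n'\leq3$. Hence $\mu(E'')=\mu(P'')=\mu(v)$, and $h(E'')\geq h(P'')=d(P'')>0$.
\end{proof}

\begin{prop}\label{pair2}
Let $v=v_{a,b}$ be primitive, with $0<b<\frac32d$ and $b\neq d$, where $d=a-b$. Then $v$ has a special pair.
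\end{prop}

\begin{proof}
If $b<d$, let $P=\U$ and let $Q$ be the ideal sheaf of a conic; their slopes are $-\frac14$ and $0$. If $b>d$, let $(P,Q)$ be the pair of Proposition \ref{pair1} for $(d,b)=(3,4)$; their ranks are $11$ and $4$, and their slopes are $-\frac3{11}$ and $-\frac14$. In both cases $P$ and $Q$ are $\mu$-stable with adjacent slopes, $P$ is locally free, $[P]+[Q]\in\mathcal{N}(\Ku(X))$, and $\mu(P)<\mu(v)<\mu(Q)$.

Set $P_{\mu(P)}=P$ and $Q_{\mu(Q)}=Q$. For a fraction $\mu\in(\mu(P),\mu(Q))$ with parents $\mu_{1}<\mu_{2}$, choose inductively non-split extensions
$$
0\to P_{\mu_{1}}\to P_{\mu}\to E_{\mu_{2}}\to0,\qquad0\to E_{\mu_{1}}\to Q_{\mu}\to Q_{\mu_{2}}\to0.
$$
They exist by \eqref{eulers}. By Lemma \ref{farey}, the sheaves $P_{\mu}$ and $Q_{\mu}$ are $\mu$-stable and $P_{\mu}$ is reflexive. Here we use that $\mu_{2}=0$ occurs only when $P=\U$, in which case $H^{1}(P_{\mu_{1}})=H^{1}(\U)=0$. Since $P_{\mu}/P\in\Ku(X)$, we have $h(P_{\mu})>0$ and $H^{1}(P_{\mu}(-1))\neq0$.

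Let $\mu_{1}<\mu_{2}$ be the parents of $\mu(v)$. By \eqref{eulers} and Lemma \ref{farey}, $(P_{\mu_{1}},Q_{\mu_{2}})$ is a special pair for $v$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
Non-emptiness is Corollary \ref{nonempty-cor}. Propositions \ref{typeA} and \ref{typeB} give (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

For (2)$\Rightarrow$(3), suppose that $v$ satisfies none of (A)--(C), and set $d=a-b$. We need a Gieseker semistable sheaf of class $v$ outside $\Ku(X)$. By Corollary \ref{nonempty-cor} and direct sums, it suffices to find one in a proportional class of smaller or equal rank.

If $\mu(v)=-1$, take $I_{\ell}(-1)$, which is not in $\Ku(X)$ since $H^{3}(I_{\ell}(-2))\neq0$. For the other slopes outside $(-\frac23,0]$, use Lemma \ref{points}. In the remaining cases we have $d\geq1$ and $b\geq0$, and we argue as follows.
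\begin{itemize}
\item If $b=0$, then $d\geq3$. Use Lemma \ref{rank3}.
\item If $b=d$, then $d\geq3$. Use Proposition \ref{pair1} with $d=b=3$.
\item If $0<3b<4d$ and $b\neq d$, use Proposition \ref{pair2}.
\item If $3b\geq4d$, then $d\geq3$ because (B) fails. Use Proposition \ref{pair1}.
\end{itemize}

Finally, suppose that (1) holds. For a suitable phase, the two moduli stacks are then open substacks of the stack of complexes on $X$ with the same $\CN$-points. So they are equal, and their good moduli spaces are isomorphic. Irreducibility and smoothness follow from the results of \cite{LLPZ24,PY22} recalled in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The Serre functor induces isomorphisms $M_{\sigma}(w)\cong M_{\sigma}(Sw)$. By \eqref{euler}, it acts on $\mathcal{N}(\Ku(X))$ by $v_{1,0}\mapsto v_{0,1}\mapsto v_{-1,1}$. This is a rotation by $\pi/3$ for the form $a^{2}+ab+b^{2}$, and it sends $v_{1,1}$ to $v_{-1,2}$. The sector (A) is the half-open sector between these two classes, so it meets every non-zero orbit. The first claim now follows from Theorem \ref{main1}, and the second from Lemma \ref{A-sheaf}.
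\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

We distinguish the two moduli spaces by their tangent spaces or by their rational curves. Let $v$ be primitive of positive rank. Since $r(v)$ and $c(v)$ are coprime, there is a class $u_{0}\in K(X)$ with $\chi(v\otimes u_{0})=1$. So $\MX(v)$ carries a universal sheaf $\mathcal{E}$ by \cite[Theorem 4.6.5]{HL10}. With $\pi\colon\MX(v)\times X\to\MX(v)$ the projection, we get a linear map
$$
\Lambda\colon K_{\mathrm{num}}(X)_{\Q}\cong\Q^{4}\to H^{2}(\MX(v),\Q),\qquad\Lambda(u)=c_{1}\big(R\pi_{*}(\mathcal{E}\otimes u)\big).
$$
The next lemma rests on Beauville's diagonal argument \cite{Bea95}, which was applied to these moduli spaces in \cite{LLPZ24}.

\begin{lem}\label{curves}
For primitive $v$, the classes of rational curves in $M=M_{\sigma}(v)$ span a subspace of dimension at most one in $H_{2}(M,\Q)$.
\end{lem}

\begin{proof}
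Applying a power of the Serre functor, we may assume that $v$ satisfies (A), so that $M=\MX(v)$. For $E,F\in M$, the phase of $S(E)$ is less than that of $F[2]$, because $\sigma$ is Serre-invariant and $S^{3}=[5]$ (see \cite[\S 3]{FP23}). So $\Ext^{i}(E,F)=0$ for $i\neq0,1$.

The relative $\mathrm{RHom}$ on $M\times M$ is therefore represented by a map of vector bundles $\mathcal{G}^{0}\to\mathcal{G}^{1}$, whose ranks differ by $-\chi(v,v)=\dim M-1$. This map fails to be injective exactly on the diagonal. By the Porteous formula, $c_{\dim M}(\mathcal{G}^{1}-\mathcal{G}^{0})$ is a positive multiple of the class of the diagonal. By Grothendieck--Riemann--Roch, the K\"unneth components of $\ch(\mathcal{E})$ then generate the ring $H^{*}(M,\Q)$.

Hence $H^{2}(M,\Q)$ is spanned by the image of $\Lambda$ and by products of classes of degree one. These products vanish on rational curves. The map $\Lambda$ vanishes on $\CO_{X}$ and $\CO_{X}(-1)$, because all the sheaves lie in $\Ku(X)$. After twisting $\mathcal{E}$ by a line bundle on $M$, it also vanishes on $u_{0}$. These three classes are linearly independent, so $\Lambda$ has rank at most one.
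\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Under (A), (B) or (C), the isomorphism is given by Theorem \ref{main1}. Twisting by $\CO_{X}(1)$ and applying $S^{2}$ give
$$
\MX(v_{-1,1})\cong\MX(v_{1,0})\cong M_{\sigma}(v_{1,0})\cong M_{\sigma}(v_{-1,1}).
$$
For any other primitive class $v$ of positive rank, there are two cases.

{\bf Case 1: $\mu(v)\notin(-\frac23,0]\cup\{-1\}$.} Let $E$ be the stable sheaf of Lemma \ref{points}. The tangent space of $\MX(v)$ at $E$ has dimension
$$
\ext^{1}(E,E)=1-\chi(v,v)+\ext^{2}(E,E)>1-\chi(v,v).
$$
Since $M_{\sigma}(v)$ is smooth of dimension $1-\chi(v,v)$, the two schemes are not isomorphic.

{\bf Case 2: $-\frac13<\mu(v)<0$ and {\rm(B)} fails.} By Propositions \ref{pair1} and \ref{pair2}, $v$ has a special pair $(P,Q)$. Let $\mu_{1}<\mu_{2}$ be the parents of $\mu(v)$. They lie in $[-\frac13,0]$, so \eqref{euler} gives $\ext^{1}(E_{\mu_{2}},E_{\mu_{1}})\geq2$. All non-split extensions \eqref{Emu-seq} are stable.

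For each of $(A,B)=(P,Q)$ and $(A,B)=(E_{\mu_{1}},E_{\mu_{2}})$, a pencil in $\Ext^{1}(B,A)$ gives a family of stable sheaves
$$
0\to\CO_{\PB^{1}}(1)\boxtimes A\to\mathcal{E}'\to\CO_{\PB^{1}}\boxtimes B\to0,
$$
and hence a morphism $\PB^{1}\to\MX(v)$. If $\chi(v\otimes u)=0$, the degree of $\Lambda(u)$ on this curve is $\chi(A\otimes u)$. The classes $v$, $[E_{\mu_{1}}]$ and $[P]$ are linearly independent: the first two have different slopes and $h=0$, while $h(P)>0$. So the two rational curves have independent classes in $H_{2}(\MX(v),\Q)$. By Lemma \ref{curves}, $\MX(v)$ is not isomorphic to $M_{\sigma}(v)$.
\end{proof}

\begin{thebibliography}{BMMS12}

\bibitem[BBF+]{BBF+}
A. Bayer, S. Beentjes, S. Feyzbakhsh, G. Hein, D. Martinelli, F. Rezaee and B. Schmidt, {\it The desingularization of the theta divisor of a cubic threefold as a moduli space}, Geom. Topol. {\bf 28} (2024).

\bibitem[BLM+]{BLM+}
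A. Bayer, M. Lahoz, E. Macr\`{\i}, H. Nuer, A. Perry and P. Stellari, {\it Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 133} (2021).

\bibitem[BLMS23]{BLMS23}
A. Bayer, M. Lahoz, E. Macr\`{\i} and P. Stellari, {\it Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

\bibitem[BMS16]{BMS16}
A. Bayer, E. Macr\`{\i} and P. Stellari, {\it The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. {\bf 206} (2016).

\bibitem[BMT14]{BMT14}
A. Bayer, E. Macr\`{\i} and Y. Toda, {\it Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. {\bf 23} (2014).

\bibitem[Bea95]{Bea95}
A. Beauville, {\it Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in: Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

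\bibitem[BMMS12]{BMMS12}
M. Bernardara, E. Macr\`{\i}, S. Mehrotra and P. Stellari, {\it A categorical invariant for cubic threefolds}, Adv. Math. {\bf 229} (2012).

\bibitem[CHS22]{CHS22}
I. Coskun, J. Huizenga and G. Smith, {\it Stability and cohomology of kernel bundles on projective space}, arXiv:2204.10247.

\bibitem[FP23]{FP23}
S. Feyzbakhsh and L. Pertusi, {\it Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique {\bf 7} (2023), Art. 1.

\bibitem[Hui11]{Hui11}
J. Huizenga, {\it Restrictions of Steiner bundles and divisors on the Hilbert scheme of points in the plane}, arXiv:1102.5580.

\bibitem[HL10]{HL10}
D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[LMS15]{LMS15}
M. Lahoz, E. Macr\`{\i} and P. Stellari, {\it Arithmetically Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. {\bf 2} (2015).

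\bibitem[LR23]{LR23}
M. Lahoz and A. Rojas, {\it Chern degree functions}, Commun. Contemp. Math. {\bf 25} (2023).

\bibitem[Li19]{Li19}
C. Li, {\it Stability conditions on Fano threefolds of Picard number one}, J. Eur. Math. Soc. {\bf 21} (2019).

\bibitem[LLPZ24]{LLPZ24}
C. Li, Y. Lin, L. Pertusi and X. Zhao, {\it Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[MY24]{MY24}
S. Ma and S. Yang, {\it A moduli space of stable sheaves on a cubic threefold}, arXiv:2406.10104.

\bibitem[MS20]{MS20}
E. Macr\`{\i} and B. Schmidt, {\it Derived categories and the genus of space curves}, Algebr. Geom. {\bf 7} (2020).

\bibitem[PY22]{PY22}
L. Pertusi and S. Yang, {\it Some remarks on Fano three-folds of index two and stability conditions}, Int. Math. Res. Not. IMRN (2022).

\bibitem[Qin21]{Qin21}
X. Qin, {\it Bridgeland stability of minimal instanton bundles on Fano threefolds}, arXiv:2105.14617.

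\bibitem[Sch92]{Sch92}
A. Schofield, {\it General representations of quivers}, Proc. London Math. Soc. {\bf 65} (1992).

\end{thebibliography}

\end{document}
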